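\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\cA{{\cal A}}\def\cF{{\cal F}}\def\cG{{\cal G}}\def\cM{{\cal M}}
\def\cU{{\cal U}}\def\cV{{\cal V}}
\def\ff{\mathfrak f}\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fr{\mathfrak r}
\def\so{\mathfrak{so}}\def\fsl{\mathfrak{sl}}\def\su{\mathfrak{su}}
\def\Th{\Theta}\def\dT{d_\Theta}
\def\ad{{\rm ad}\,}\def\half{\tfrac12}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Kappa-symmetric U-duality covariant brane actions\\[4pt]
in gauged maximal supergravity}

\vspace{25pt}
{\bf Abstract}
\end{center}

Kappa-symmetric, U-duality covariant actions are constructed, to all orders in the fermions, for the duality orbits of D-branes and M-branes in gauged and ungauged maximal supergravity in $3\le D\le 10$. For $p\ge2$ it is shown that a $p$-brane has such an action with the usual $8+8$ degrees of freedom if and only if its charge obeys one equation, linear in the embedding tensor. No higher-dimensional origin of the gauging is assumed. In four dimensions this gives supermembranes with up to seven Chern--Simons fields, and shows that the de Wit--Nicolai theory is the only member of the $SO(8)_\omega$ family with a half-supersymmetric membrane.

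\tableofcontents

\section{Introduction}

Kappa-symmetric actions in curved superspace were found for the membrane in \cite{BST}, for D-branes in \cite{Ced,BT} and for the five-brane in \cite{M5}. Following the bosonic analysis of \cite{BdR}, Bergshoeff, Howe, Kerstan and Wulff \cite{BHKW} put the IIB D-brane actions into $SL(2,\R)$ covariant form, and asked for an extension to the other maximal supergravities. Bergshoeff and Riccioni \cite{BR} later obtained U-duality covariant Wess--Zumino terms for the D-branes of the ungauged theories in $3\le D\le10$. They left open the kappa-symmetric completion and the coupling to gauged supergravity. Duality covariant bosonic branes have been studied from several points of view \cite{BCLN,West,Arv,Osten}, and couplings to the Romans mass are known \cite{BT,BLO,BKMR}. When a gauging has an uplift one can also evaluate a ten- or eleven-dimensional action on the uplifted background. We know of no construction for a general embedding tensor.

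The present paper deals with both of the problems left open in \cite{BR}. For any gauging, and any brane in the duality orbit of a D-brane, M2-brane or M5-brane, we give a closed formula for an action which is gauge-invariant, U-duality covariant and kappa-symmetric. This action contains a worldvolume field for every gauge parameter of the background, so one has to decide when the surplus fields drop out. The charge $q$ of a $p$-brane is a linear function on the representation $R_{p+1}$ of the $(p+1)$-form potentials, and the embedding tensor defines a map $\Th:R_{p+2}\to R_{p+1}$. Our main result is that, for $p\ge2$, the action reduces to one with the usual $8+8$ degrees of freedom if
\begin{equation}
q\circ\Th=0\ ,\label{FW}
\end{equation}
whereas if \eqref{FW} fails no gauge-invariant action with charge $q$ has any solutions.

The necessity of \eqref{FW} is elementary. It is a duality covariant version of the Freed--Witten condition \cite{FW}, and conditions of this kind are familiar in $N=1$, $D=4$ supergravity \cite{LMMS}. The new point is that there is no other obstruction. We use the description of the tensor hierarchy as a Maurer--Cartan system \cite{CJLP,GHP,HP}, and we take the kappa-symmetry of the ten- and eleven-dimensional branes as known. The treatment of worldvolume fields as Goldstone or St\"uckelberg fields for background gauge symmetries is an old idea, see for example \cite{BLO,West}.

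\section{Maximal supergeometry}

We need three known facts about maximal supergravity. Our conventions are given in Appendix A.

The first fact concerns the forms \cite{GHP,HP}. Let $G$ be the connected duality group, with Lie algebra $\fg$ and maximal compact subgroup $K$. The $\ell$-form potentials take values in a representation $R_\ell$. The Bianchi identities make $\ff=\bigoplus_{\ell\ge1}R_\ell$ a Lie superalgebra, graded by the level $\ell$. The embedding tensor is a map $\Th:R_1\to\fg$ whose image is the gauge algebra $\fg_0$. By the linear and quadratic constraints it extends to an odd derivation of $\fg_0\oplus\ff$, with
\begin{equation}
\Th R_{\ell+1}\subset R_\ell\ ,\qquad \Th\fg_0=0\ ,\qquad \Th^2=0\ .
\end{equation}
Thus $\dT:=d+\Th$ squares to zero. By a gauging we mean a deformation of this type. The Romans mass is included \cite{LLPS}, but gaugings of the trombone symmetry are not. If $A$ is the sum of the superspace potentials and $\cV\in G$ represents the scalars, the field strengths are collected in
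\begin{equation}
\Phi=\cU^{-1}\dT\,\cU\ ,\qquad \cU:=e^A\cV\ ,
\end{equation}
where $\Th$ does not act on $\cV$. The local group $K$ acts on $\cU$ from the right. The gauge transformations are
\begin{equation}
\delta\cU=(\dT\epsilon)\,\cU\ ,\label{gauge}
\end{equation}
where the component of $\epsilon$ in $R_\ell$ is an $(\ell-1)$-form.

The second fact is that the gauging deforms the geometry only from dimension one, the dimension of $\Th$ \cite{HP}. Consider the torsions $T_{\alpha\beta}{}^c$ and $T_{\alpha b}{}^c$, and the components of $\Phi$ with at least one odd index, apart from the $K$ connection. These have dimension at most one-half. They are constant or linear in the spin one-half field $\chi$, and are given by the same expressions for every $\Th$.

The third fact is that the \emph{ungauged} theory is the reduction on a torus $T^n$ of massless type II or of eleven-dimensional supergravity, compatibly with the algebra of forms \cite{CJLP,HJP}. We call the higher-dimensional theory the parent. Its form algebra $\fn$ has the non-zero brackets
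\begin{equation}
\text{type II:}\quad [b,c_k]=c_{k+2}\ ;\qquad\qquad D=11:\quad [c_3,c_3]=c_6\ .\label{parent}
\end{equation}
Here $b$ has level two and $c_k$ has level $k$, with $k$ odd in IIA and even in IIB. The parent Bianchi identities read $d\cG+\cG^2=0$, where $\cG=Hb+\sum G_{k+1}c_k$ or $\cG=G_4c_3+G_7c_6$.

Let $e^m=dy^m+A^m$ be the Kaluza--Klein connection, which vanishes on the odd directions, and let $F^m=de^m$. Expand $\cG$ in the $e^m$ and replace them by odd variables $\eta^m$ of level $-1$, calling the result $\cG(\eta)$. The parent exterior derivative becomes $d+F^mt_m$, where $t_m:=\partial/\partial\eta^m$ has level one. The reduced Bianchi identities are therefore the Maurer--Cartan equation for $F^mt_m+\cG(\eta)$. This form takes values in the algebra $\hat\fn$ spanned by the $t_m$ and by the monomials $\eta^{m_1}\cdots\eta^{m_k}x$, $x\in\fn$, of non-negative level.

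The reduction singles out a parabolic subgroup $NL\subset G$, transitive on $G/K$. The unipotent factor $N$ shifts axions. The Levi factor $L$ consists of those combinations of $GL(n)$ and the parent scaling symmetries which fix the $D$-dimensional Einstein metric. In the gauge $\cV=\nu l$, with $\nu\in N$ and $l\in L$, the reduced forms are a closed subsystem of the $D$-dimensional ones. That is, there is an $L$-equivariant homomorphism $\pi$ from ${\rm Lie}(N)\oplus\ff$ onto $\hat\fn$ such that, for $\Th=0$,
\begin{equation}
\pi\big((e^A\nu)^{-1}d(e^A\nu)\big)=F^mt_m+\cG(\eta)\ .\label{red}
\end{equation}
We shall use $\pi$ only up to level $D$. It is not assumed to be compatible with $\Th$ in any way.

\section{Branes}

\subsection{Charges}

Take a D$p$-brane, M2-brane or M5-brane of a parent theory, with $p\le D-1$, located at a point of the torus. Let $w$ be the generator associated with its worldvolume gauge field: $w=b$ for D-branes and $w=c_3$ for the five-brane. For the membrane all terms involving $w$ are to be omitted. Define
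\begin{align}
q^\circ(x)&:=\text{the coefficient of $c_{p+1}$ in }\pi(x)\ ,\nonumber\\
\fh^\circ&:=\{x\in\ff:\ \pi(x)\text{ has no component along $t_m$ or $w$}\}\ ,
\end{align}
where $c_{p+1}$ and $w$ mean the monomials with no $\eta$. Setting $\eta=0$ is a homomorphism on $\fn$-valued polynomials. It then follows from \eqref{parent} that $\fh^\circ$ is a subalgebra and that $q^\circ([\fh^\circ,\fh^\circ])=0$. For the same reason $NL$ preserves $\fh^\circ$, and $N$ preserves the restriction of $q^\circ$ to $\fh^\circ$.

By a brane we mean a pair $(q,\fh)$ in the $G$-orbit of $(q^\circ,\fh^\circ)$. We suppress a constant factor in $q$, which only changes the overall tension or the orientation. According to the classification in \cite{scan,Kl}, for $p\ge2$ this accounts for all half-supersymmetric branes that couple to the forms, including the exotic ones.

The charge defines a pairing of $R_k$ with $R_{p+1-k}$, for $1\le k\le p$,
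\begin{equation}
\langle x,y\rangle:=q([x,y])\ ,
\end{equation}
whose kernel in $R_k$ will be called $\fr_k$. For $q^\circ$ the pairing can be computed in $\hat\fn$. The only basis elements which pair non-trivially are
\begin{equation}
(t_m,\ \eta^mc_{p+1})\ \text{ in all cases},\qquad
(b,\ c_{p-1})\ \text{ for D$p$},\qquad (c_3,\ c_3)\ \text{ for M5}.\label{pairs}
\end{equation}
Hence, for the M-branes and for D-branes with $p\ge4$, each level $\fh_k$ of $\fh$ is either $\fr_k$ or $R_k$, and $\fh$ is determined by $q$. For the three-brane $\fh_1=\fr_1$, while $\fh_2/\fr_2$ is a line in the plane $R_2/\fr_2$. Every line occurs, because the $SL(2,\R)$ of IIB fixes $q^\circ$ and acts on $(b,c_2)$ as a doublet. The D2- and M2-branes have the same charges and differ only in $\fh$.

\subsection{Worldvolume fields}

The worldvolume is bosonic, with coordinates $\xi^i$. The fields are the embedding $z^M(\xi)$ and $\lambda=\sum_{\ell=1}^{p+2}\lambda_\ell$, where $\lambda_\ell$ is an $(\ell-1)$-form with values in $R_\ell$. The five-brane also has the auxiliary scalar $a$ of \cite{PST}. Leaving pull-backs implicit, we set
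\begin{equation}
\Lambda:=\exp(\dT\lambda)\ ,\qquad \cU_\lambda:=\Lambda\,\cU=U\cV_\lambda\ ,
\end{equation}
where $\log U$ is $\ff$-valued and $\cV_\lambda=\exp(\Th\lambda_1)\cV$. Let $J(x)=(e^x-1)/x$. Since $\dT$ commutes with $\ad\dT\lambda$,
\begin{equation}
\delta\Lambda\,\Lambda^{-1}=\dT\big(J(\ad\dT\lambda)\,\delta\lambda\big)\ ,\qquad
\Lambda^{-1}\delta\Lambda=\dT\big(J(-\ad\dT\lambda)\,\delta\lambda\big)\ .\label{dL}
\end{equation}
The operators $J(\pm\ad\dT\lambda)$ differ from $J(\pm\ad\Th\lambda_1)$ by nilpotent terms, so they are algebraically invertible for small $\lambda_1$. Either left-hand side in \eqref{dL} can therefore be made equal to any given $\dT\epsilon$. In particular, $\cU_\lambda$ is invariant under \eqref{gauge} if $\lambda$ transforms so that $\Lambda^{-1}\delta\Lambda=-\dT\epsilon$.

On each $R_\ell$ choose a $K$-invariant inner product for which the non-compact generators of $\fg$ are symmetric, and put $\cM(x,y)=(\cV_\lambda^{-1}x,\cV_\lambda^{-1}y)$. Let $\fm$ be the $\cM$-orthogonal complement of $\fh$ in $\ff$. There is a unique factorisation
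\begin{equation}
U=h\,e^{\cF}\ ,\qquad \log h\ \text{ valued in }\fh\ ,\qquad \cF\ \text{ valued in }\fm\ .\label{fact}
\end{equation}
Indeed, at level $\ell$ the Baker--Campbell--Hausdorff formula gives $(\log h)_\ell+\cF_\ell$ in terms of $(\log U)_\ell$ and lower levels, so \eqref{fact} is solved in $p+1$ steps.

The form $\cF$ has two parts. One is a one-form $\cF_1$ with $n$ components. The other lies in a one-dimensional space at the level $s$ of $w$; we write it as an $s$-form $f$ times a unit vector. We also define
\begin{equation}
\gamma_{ij}:=g_{ij}+\cM(\cF_{1i},\cF_{1j})\ ,\qquad T:=\big\|\,q|_{\fh}\,\big\|_\cM\ ,\label{gT}
\end{equation}
where $g_{ij}=E_i{}^aE_j{}^b\eta_{ab}$ is the induced Einstein metric and $E_i{}^A=\partial_iz^ME_M{}^A$. The three norms used here are scaled so that, for $(q^\circ,\fh^\circ)$ and $\cV_\lambda=1$, the classes of $t_m$ and $w$ in $\ff/\fh^\circ$ are orthonormal and $T=1$.

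\section{Brane actions}

\subsection{General construction}

The action is
\begin{equation}
S=\int\,(L_{\rm kin}-L_{WZ})\ ,\qquad L_{WZ}=q(\log h)\ ,\label{S}
\end{equation}
with
\begin{equation}
L_{\rm kin}=d^{p+1}\xi\ T\times
\begin{cases}
\sqrt{-\det(\gamma_{ij}+f_{ij})}&\text{D$p$}\\[2pt]
\sqrt{-\det\gamma_{ij}}&\text{M2}\\[2pt]
{\cal L}_{PST}(\gamma,f,a)&\text{M5}\ .
\end{cases}\label{kin}
\end{equation}
Here ${\cal L}_{PST}$ is the five-brane Lagrangian of \cite{PST,M5} without its Wess--Zumino term, for the metric $\gamma$ and three-form $f$.

The Lagrangian is an algebraic function of $g_{ij}$, $\cU_\lambda$ and $\partial_ia$, and this function does not contain $\Th$. It is gauge-invariant because $\cU_\lambda$ is. It is also unchanged when $G$ acts simultaneously on the fields and on $(\Th,q,\fh)$, which is the statement of U-duality covariance. Since $q$ vanishes on $[\fh,\fh]$,
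\begin{equation}
\delta L_{WZ}=q(h^{-1}\delta h)=q(\delta h\,h^{-1})\ .\label{dWZ}
\end{equation}

\subsection{Parent forms}

We now express the Lagrangian and its variation in the variables of the parent theory. This step is algebraic and holds for any $\Th$. By covariance we may take $(q,\fh)=(q^\circ,\fh^\circ)$, and we use $K$ to write $\cV_\lambda=\nu l$.

Let $\fm^\circ$ be the value of $\fm$ at $\cV_\lambda=1$. The group $L$ preserves $\fh^\circ$ and is closed under transposition. It therefore preserves $\fm^\circ$, and $\fm=\nu\,\fm^\circ\nu^{-1}$. At a given level the centre of $L$ distinguishes the generators of $\hat\fn$ by their degree in $\eta$, and it distinguishes $b$ from $c_2$. So $\pi(\fm^\circ)$ is spanned by $t_m$ and $w$, and we may write
\begin{equation}
\pi(\nu^{-1}\cF\nu)=\cF^mt_m+\cF_w\ ,\qquad \cF_w=\cF^w\,w\ .
\end{equation}
The element $l$ determines a parent metric $\Omega^2g+k_{mn}e^me^n$, in the string frame for type II, and a dilaton $\phi$, which is zero for an eleven-dimensional parent. We have
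\begin{equation}
\Omega^2\gamma_{ij}=\Omega^2g_{ij}+k_{mn}\cF^m_i\cF^n_j\ ,\qquad
\Omega^sf=\cF^w\ ,\qquad T=\Omega^{p+1}e^{-\phi}\ .\label{dict}
\end{equation}
For $l=1$ these are our normalisations. They follow for all $l$ because $L$ leaves $\Omega^{-2}k_{mn}\cF^m\cF^n$ invariant, rescales $\cF^w$ like $\Omega^s$, and rescales the coefficient of $c_{p+1}$ like $\Omega^{p+1}e^{-\phi}$. Thus $L_{\rm kin}$ is the parent kinetic term, with $\cF^m$ in place of $e^m$ and with worldvolume field strength $\cF^w$. In $D=10$ IIB one has $\Omega^2=e^{\phi/2}$, which is the quantity $a'$ of \cite{BHKW}, and \eqref{dict} reproduces the tension $(a')^{(p-3)/2}$ found there.

For an arbitrary variation, put
\begin{equation}
\pi\big((U\nu)^{-1}\delta(U\nu)\big)=X^mt_m+X(\eta)\ .
\end{equation}
With $\tilde h=h\nu$, equation \eqref{fact} reads $U\nu=\tilde h\exp(\nu^{-1}\cF\nu)$. The generators $t_m$ commute with each other and with $w$, and $\exp(\ad\cF^mt_m)$ translates $\eta^m$ by $\cF^m$. Hence
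\begin{equation}
\pi(\tilde h^{-1}\delta\tilde h)=(X^m-\delta\cF^m)t_m+e^{\ad\cF_w}X(\eta^m+\cF^m)-\delta\cF_w-\half[\cF_w,\delta\cF_w]\ .\label{master}
\end{equation}
The left-hand side has no component along $t_m$ or $w$. Its component along $c_{p+1}$ is $\delta L_{WZ}$, by \eqref{dWZ} and the $N$-invariance of $q^\circ|_{\fh^\circ}$. Setting $\eta=0$ we obtain
\begin{align}
\delta\cF^m&=X^m\ ,\qquad \delta\cF_w=X(\cF^m)\big|_w\ ,\nonumber\\
\delta L_{WZ}&=q^\circ\Big(e^{\ad\cF_w}X(\cF^m)-\half[\cF_w,\delta\cF_w]\Big)\ .\label{var}
\end{align}

\subsection{Kappa-symmetry}

Let $\iota$ denote contraction with an odd displacement, $\iota E^a=0$, $\iota E^\alpha=\kappa^\alpha$. The result we take from \cite{BST,Ced,BT,M5} is the following. Consider any configuration of a parent brane in an on-shell background, and vary it with $\delta\cF_w=\iota\cG|_w$ and $\delta a=0$. There is a traceless matrix $\Gamma$ with $\Gamma^2=1$, algebraic in the pulled-back even frames, $\cF^w$ and $\partial_i a$, such that
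\begin{equation}
\delta L_{\rm kin}=q^\circ\Big(e^{\ad\cF_w}\iota\cG-\half[\cF_w,\delta\cF_w]\Big)\qquad\text{if }\ \kappa=\Gamma\kappa\ .\label{known}
\end{equation}
The right-hand side is the usual variation of the Wess--Zumino term. For D$p$, M2 and M5 it equals $(e^{\cF^w}\sum\iota G)_{p+1}$, $\iota G_4$ and $\iota G_7-\half\cF^w\iota G_4$ respectively. Equation \eqref{known} holds pointwise, since both sides are algebraic in the local parameter $\kappa$.

For the action \eqref{S} we supplement the displacement of $z$ by $\delta a=0$ and
\begin{equation}
\delta\lambda=-J(-\ad\dT\lambda)^{-1}\sigma\ ,\qquad \sigma:=(\iota\,\cU)\,\cU^{-1}\ .\label{kl}
\end{equation}
As $\iota$ anticommutes with $\Th$, Cartan's formula can be written with $\dT$ in place of $d$. It gives
\begin{equation}
\delta\cU=\iota(\cU\Phi)+\dT(\sigma\,\cU)=(\dT\sigma)\,\cU+\cU\,\iota\Phi\ .
\end{equation}
By \eqref{dL} and \eqref{kl}, the first term cancels against $\delta\Lambda$ in the variation of $\cU_\lambda$. Therefore
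\begin{equation}
\cU_\lambda^{-1}\delta\cU_\lambda=\iota\Phi\ ,\qquad \delta g_{ij}=2\eta_{ab}E_{(i}{}^a(\iota T^b)_{j)}\ .\label{cov}
\end{equation}
The $K$ connection drops out of the variation of the Lagrangian, and every other tensor in \eqref{cov} has dimension at most one-half. By the second fact of section 2,
\begin{equation}
\delta(L_{\rm kin}-L_{WZ})=\Delta(\cU_\lambda,E_i{}^A,\partial_ia,\chi;\kappa)\ ,
\end{equation}
where $\Delta$ is an algebraic function which is \emph{the same for every} $\Th$.

We may therefore evaluate $\Delta$ in the ungauged theory. All values of its arguments occur there at a point: the scalars and $\chi$ are free data, the brane is off-shell, and $U$ can be given any value by choosing $d\lambda$. For $\Th=0$, equations \eqref{red} and \eqref{cov} give $X^m=\iota F^m$ and $X(\eta)=\iota\cG(\eta)$. Choose a parent configuration which, at the point considered, has $e^m=\cF^m$ and field strength $\cF^w$. Then $X^m$ is the variation of $e^m$, and $X(\cF^m)$ is the pull-back of $\iota\cG$. By \eqref{dict} and \eqref{var}, $\Delta$ is the difference of the two sides of \eqref{known}. It thus vanishes when $\kappa=\Gamma\kappa$, with $\Gamma$ evaluated on the data \eqref{dict}.

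We conclude that \eqref{S} is invariant under sixteen kappa-symmetries, for every $p$ and in every background of every gauging. The brane equations of motion have not been used.

\subsection{The condition on the charge}

It remains to find out when $\lambda$ reduces to the usual worldvolume fields. In this subsection $p\ge2$, and for $p=2$ we use the M2 form of the action.

We first show that \eqref{FW} is necessary. Consider any local action, with any worldvolume fields, which is invariant under \eqref{gauge}. We say that it has charge $q$ if the potentials of degree greater than $p$ enter only through $-\int\hat q(A_{p+1})$, with $\hat q(\xi)$ in the gauge orbit of $q$. The action \eqref{S} is of this type. A parameter $\epsilon$ at level $p+2$ shifts $A_{p+1}$ by $\Th\epsilon$, and leaves the lower potentials, the scalars and the frames unchanged. At a stationary point the accompanying variation of the worldvolume fields does not contribute. Hence $\int\hat q(\Th\epsilon)=0$ for all $\epsilon$ of compact support, and $\hat q\circ\Th=0$. The gauge group commutes with $\Th$, so this is \eqref{FW}. In massive IIA, for example, the condition allows the D-branes with $p\ge2$ and excludes an isolated NS5-brane.

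Now assume \eqref{FW}. For the membrane define
\begin{equation}
m(x,y):=\langle\Th x,y\rangle\ ,\qquad x,y\in R_2\ ,\label{m}
\end{equation}
let $r$ be the rank of $m$, and let $\fh'$ be $\fh$ with $\fh_2=R_2$ replaced by $\ker m$. For the other branes put $\fh'=\fh$. It is proved in Appendix B that $m$ is symmetric and that, with a suitable choice of the line $\fh_2/\fr_2$ when $p=3$,
\begin{equation}
\Th\fh'_{k+1}\subset\fh_k\quad(k\ge1)\ ,\qquad\quad \Th\fh'_1\ \text{ annihilates $q$ and preserves }\fh\ .\label{inv}
\end{equation}

Let $\epsilon$ be a worldvolume parameter with values in $\fh'$, and vary
\begin{equation}
\delta\lambda=J(\ad\dT\lambda)^{-1}\epsilon\ ,\qquad\text{so that}\qquad\delta\cU_\lambda=(\dT\epsilon)\,\cU_\lambda\ .\label{shift}
\end{equation}
By \eqref{inv}, the level-zero part of $\dT\epsilon$ fixes $(q,\fh)$. It leaves the Lagrangian invariant, because the latter is covariant and algebraic in $\cU_\lambda$. The remainder of $\dT\epsilon$ lies in $\fh$, so it multiplies $h$ from the left and does not change $\cF$ or $\cV_\lambda$. Thus $\delta L_{\rm kin}=0$, and
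\begin{equation}
\delta L_{WZ}=q(\dT\epsilon)=d\,q(\epsilon)+q(\Th\epsilon)=d\,q(\epsilon)\ .
\end{equation}
So \eqref{shift} is a gauge symmetry.

This symmetry can be fixed algebraically. The variation $\delta\lambda$ contains no derivative of $\epsilon$, and a parameter $\epsilon_\ell$ at level $\ell$ does not affect the lower levels. It changes $\lambda_\ell$ by $J(\ad\Th\lambda_1)^{-1}\epsilon_\ell$. For small $\lambda_1$ these directions are transverse to any fixed complement of $\fh'_\ell$. We can therefore move $\lambda$ into that complement level by level, using the implicit function theorem for $\ell=1$ and linear algebra for $\ell>1$. Kappa-symmetry survives, with a compensating transformation \eqref{shift}. What is left of $\lambda$ is a set of $n$ scalars $y$ and a form $\cA$:
\begin{center}
\begin{tabular}{c|c|c|c}
brane & $n$ & $\cA$ & bosonic degrees of freedom\\ \hline
D$p$, $p\ge3$ & $10-D$ & one vector & $(D-p-1)+n+(p-1)=8$\\
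M2 & $11-D$ & $r$ Chern--Simons vectors & $(D-3)+n=8$\\
M5 & $11-D$ & one chiral two-form & $(D-6)+n+3=8$
\end{tabular}
\end{center}

To justify the counting, note that $\Lambda$ is invariant under $\lambda\to\lambda+\dT\mu$. This supplies the gauge symmetry $\delta\cA=d\mu+\dots$, under which the scalars may be charged. For D$p$ and M5 the map from $(dy,d\cA)$ to $(\cF^m,\cF^w)$ is triangular, and invertible for small $y$. So \eqref{kin} is a kinetic term of the standard type. The Wess--Zumino term is at most linear in time derivatives and does not alter this. The further symmetries which make the two-form chiral are established in Appendix C.

For the membrane, $\cA$ enters \eqref{kin} only through the covariant derivative $\cF_1=dy+\Th\cA+\dots$. Setting $y=A=0$ in \eqref{fact} gives $h=\exp(\Th\cA+d\cA)\,e^{-\cF}$, with $\cF=\Th\cA$ modulo $\fr_1$. Hence
\begin{equation}
L_{WZ}=\half\langle\Th\cA,d\cA\rangle+O(\cA^3)\ .
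\end{equation}
This is a Chern--Simons term with matrix $\pm m$. It is non-degenerate on the $r$ remaining vectors, which therefore carry no degrees of freedom. In all three cases kappa-symmetry removes half of the 32 odd coordinates, as usual.

We have thus proved the following. \emph{In any gauged maximal supergravity in $3\le D\le10$, let $q$ be the charge of a $p$-brane, $p\ge2$, in the duality orbit of a D-brane or an M-brane. If $q\circ\Th=0$, then \eqref{S} with $\lambda=y+\cA$ is a gauge-invariant, kappa-symmetric and U-duality covariant action with the field content in the table. If $q\circ\Th\ne0$, no gauge-invariant action with charge $q$ has a stationary point.}

\section{Membranes in four dimensions}

In $D=4$ we have $G=E_{7(7)}$ and $(R_1,R_2,R_3)=({\bf56},{\bf133},{\bf912})$. Through the pairing $\langle\,,\rangle$ a membrane charge is a map $R_1\to R_2^*\cong\fg$, in the same representation as $\Th$. By \eqref{pairs} this map has rank seven. The map $\Th:R_4\to R_3$ is the transpose of the derivative of the quadratic constraint \cite{dWS}. So \eqref{FW} says that $q$ solves the quadratic constraint linearised about $\Th$.

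Under $SL(8,\R)$, ${\bf912}={\bf36}+{\bf36}'+{\bf420}+{\bf420}'$. An element of ${\bf36}+{\bf36}'$ is a pair of symmetric matrices $(\theta,\zeta)$. It maps a pair of antisymmetric matrices $(v,\tilde v)\in{\bf56}$ to $v\theta+\zeta\tilde v\in\fsl(8)$. The quadratic constraint is $\theta\zeta\propto1$ \cite{DI}. For $q=(\theta',\zeta')$, condition \eqref{FW} therefore becomes
\begin{equation}
\theta'\zeta+\theta\zeta'\propto1\ .\label{lin}
\end{equation}

Consider first the gaugings with $\theta\zeta=0$. The element $q=(uu^T,0)$, with $0\ne u\in\R^8$, is a highest-weight vector, like $q^\circ$, and so is a membrane charge. It obeys \eqref{lin} precisely when $\zeta u=0$. The map $\Th:R_2\to R_1$ is the symplectic transpose of the embedding tensor. It depends only on the $\fsl(8)$ part of $x\in R_2$, and the $v$ component of $\Th x$ is proportional to $x\zeta-\zeta x^T$. Equation \eqref{m} then gives
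\begin{equation}
m(x,x')\ \propto\ u^Tx'(x\zeta-\zeta x^T)u=-(x'^Tu)^T\zeta\,(x^Tu)\ .
\end{equation}
Since $x^Tu$ ranges over $\R^8$, we find $r={\rm rank}\,\zeta$. For the dyonic $ISO(7)$ gauging $r=1$, in accordance with its origin in massive IIA \cite{GJV}. All values $0\le r\le7$ occur. By comparison, an unwrapped M2-brane has no vector field and a D2-brane has only one.

Consider next the $SO(8)_\omega$ gaugings of \cite{DIT}, $(\theta,\zeta)=(\cos\omega\,1_8,\ \sin\omega\,1_8)$, and let $q$ be \emph{any} membrane charge obeying \eqref{FW}. By \eqref{inv}, $q$ is annihilated by $\Th\fr_1$, which has codimension at most seven in $\so(8)$. A subalgebra of $\so(8)$ of dimension at least 21 contains an $\so(7)$, and this fixes a vector in one of the three eight-dimensional representations.

Under $\so(8)$, ${\bf133}={\bf28}+{\bf35}_v+{\bf35}_s+{\bf35}_c$. Each ${\bf 35}$ completes $\so(8)$ to a real form of $\fsl(8,\mathbb C)$; one is $\su(8)$ and two are $\fsl(8,\R)$. Decompose ${\bf912}$ under the one in whose fundamental representation our $\so(7)$ fixes a vector. The ${\bf420}$ and its dual contain no $\so(7)$ singlet, because they lie in $\Lambda^3{\bf8}\otimes{\bf8}=({\bf35}+{\bf21})\otimes({\bf7}+{\bf1})$. In this basis, therefore,
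\begin{equation}
\Th=(\alpha1_8,\ \beta1_8)\ ,\qquad q=\big({\rm diag}(a_11_7,a_2),\ {\rm diag}(b_11_7,b_2)\big)\ .
\end{equation}
If $a_1$ or $b_1$ is non-zero, $q$ has rank at least 21. If both vanish and $a_2b_2\ne0$, it has rank 14. So exactly one of the four entries is non-zero, and it is $a_2$ or $b_2$. For $\su(8)$ this is impossible, since complex conjugation exchanges ${\bf36}$ and ${\bf36}'$. For $\fsl(8,\R)$, equation \eqref{lin} forces $\alpha\beta=0$. The gauging is then purely electric in a real $SL(8)$ frame, and is that of de Wit and Nicolai \cite{dWN}. Conversely, that theory has membranes, by the preceding example with $\zeta=0$.

Thus none of the deformed $SO(8)$ theories admits a half-supersymmetric membrane, whatever its charge. This is a worldvolume counterpart of the result of \cite{LSW} that these theories have no locally geometric uplift.

\section{Concluding remarks}

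We have extended the kappa-symmetric covariant actions of \cite{BHKW} from IIB supergravity to the maximal theories in $3\le D\le10$, with arbitrary embedding tensor, and to the M-brane orbits. For $\Th=0$ the result is a covariant form of the toroidal reduction. For $\Th\ne0$ the single condition $q\circ\Th=0$ decides which branes with $p\ge2$ exist.

For particles and strings our result is weaker. The action \eqref{S} is kappa-symmetric for every gauging, and the surplus fields drop out whenever \eqref{FW} and \eqref{inv} both hold, in particular for $\Th=0$. We have not derived \eqref{inv} from \eqref{FW} in these cases; for strings a formulation with chiral scalars is probably more suitable.

The analysis is classical and local, so charge quantisation and the torsion part of the Freed--Witten anomaly are outside its scope. It would be interesting to include branes with $q\circ\Th\neq0$ as boundaries of $(p+1)$-branes, and to allow trombone gaugings.

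\appendix

\section{Conventions}

The operators $d$, $\iota$ and $\Th$ act from the left. Forms of odd degree anticommute with generators of odd level, with $\eta^m$ and with $\Th$, so that an $\ell$-form at level $\ell$ is even. Products are taken in the enveloping algebra. On the worldvolume the exponential of an $\ff$-valued even form of this kind is a finite sum. The charge $q$ is extended by zero to the levels other than $p+1$.

Our parent Bianchi identities and Wess--Zumino terms differ from those of the references by signs and normalisations of the forms and by the choice of worldvolume orientation. The kinetic terms \eqref{kin} are even in $f$, so the sign of the unit vector defining $f$ is immaterial. The field $\lambda_1$ is a normal coordinate and is taken near zero. Other coordinate patches are obtained by acting on $(q,\fh)$ with a constant element of the gauge group, which preserves \eqref{FW}.

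\section{Proof that $\Th\fh'\subset\fh$}

Here we derive \eqref{inv} from \eqref{FW}. If the levels of $x\in R_k$ and $y\in\ff$ add up to $p+2$, then $q(\Th[x,y])=0$, that is,
\begin{equation}
q([\Th x,y])+(-1)^kq([x,\Th y])=0\ .\label{adj}
\end{equation}
When $x\in\fr_k$, $1\le k\le p$, the second term vanishes. Hence
\begin{equation}
\Th\fr_1\ \text{ annihilates }q\ ,\qquad\quad \Th\fr_k\subset\fr_{k-1}\quad(2\le k\le p)\ .\label{rad}
\end{equation}
In all the cases considered, $\fh'_1=\fh_1=\fr_1$. The inclusion $\Th\fh'_{k+1}\subset\fh_k$ is automatic when $\fh_k=R_k$. We check the remaining levels using \eqref{pairs}.

\emph{M5.} We have $\fh_k=\fr_k$ for $k\le4$ and $\fh_k=R_k$ for $k\ge4$, so \eqref{rad} suffices.

\emph{D$p$, $p\ge5$.} We have $\fh_k=\fr_k$ for $k\le3$ and $\fh_k=R_k$ for $k\ge3$, so \eqref{rad} again suffices.

\emph{D4.} Here $\fh_2=\fr_2$, but $R_3=\fr_3\oplus\R x$ for some $x$. It remains to show that $\Th x\in\fr_2$. Since $x$ is odd, \eqref{adj} with $y=x$ gives $2\langle\Th x,x\rangle=0$. Also $\langle\Th x,\fr_3\rangle=0$ by the definition of $\fr_3$. Hence $\Th x\in\fr_2$.

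\emph{D3.} The pairing makes $R_2/\fr_2$ a symplectic plane. For $x\in R_2$ and $y\in R_3$, equation \eqref{adj} reads
\begin{equation}
\langle\Th x,y\rangle=-\langle x,\Th y\rangle\ .\label{d3}
\end{equation}
Taking $x\in\Th R_3$ and using $\Th^2=0$, we see that the image of $\Th R_3$ in the plane is isotropic. Choose the line $\fh_2/\fr_2$ to contain it, so that $\Th R_3\subset\fh_2$. A line is isotropic, so the right-hand side of \eqref{d3} vanishes for all $x\in\fh_2$. Hence $\Th\fh_2\subset\fr_1$.

\emph{M2.} For $x,y\in R_2$, equation \eqref{adj} says that $m(x,y)=m(y,x)$. By definition $x\in\ker m$ if and only if $\Th x\in\fr_1$, which is the required inclusion.

Finally let $x\in\fh_1$. By \eqref{rad}, $\Th x$ annihilates $q$, and so preserves every $\fr_k$. This shows that it preserves $\fh$, except for the level $\fh_2$ of the three-brane. In that case, for $y\in\fh_2$,
\begin{equation}
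[\Th x,y]=\Th[x,y]+[x,\Th y]\ \in\ \Th R_3+[\fh_1,\fh_1]\ \subset\ \fh_2\ ,
\end{equation}
which proves \eqref{inv}.

\section{The chiral two-form}

The action of \cite{PST} has two further local symmetries, which make $a$ pure gauge and the two-form chiral. They act only on $a$ and the two-form, and they hold for an arbitrary worldvolume metric and an arbitrary background three-form. In that action a variation $\beta$ of the two-form gives, up to an exact term,
\begin{equation}
\delta\cF^w=d\beta\ ,\qquad \delta L_{WZ}=\half\cF^w d\beta\ ,\label{pst}
\end{equation}
and leaves the metric unchanged. By \eqref{dict}, our kinetic term is ${\cal L}_{PST}(\Omega^2\gamma,\cF^w,a)$. It is therefore enough to realise \eqref{pst} in the gauged theory, for every two-form $\beta$, with $\Omega^2\gamma$ fixed.

Take $(q,\fh)=(q^\circ,\fh^\circ)$, choose a constant $x\in R_3$ with $\pi(x)=c_3$, and use \eqref{dL} to arrange
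\begin{equation}
\delta\cU_\lambda\,\cU_\lambda^{-1}=\dT(\beta x)=d\beta\,x+\beta\,\Th x\ .
\end{equation}
The scalars $\cV_\lambda$ do not change. The last term lies in $R_2=\fh_2$, so it affects neither $\cF$ nor, by \eqref{dWZ}, $L_{WZ}$. For the first term, varying $U\nu=\tilde h\exp(\nu^{-1}\cF\nu)$ gives
\begin{equation}
\pi(\tilde h^{-1}d\beta\,x\,\tilde h)=\pi(\tilde h^{-1}\delta\tilde h)+\delta\cF^mt_m+\delta\cF_w+\half[\cF_w,\delta\cF_w]\ .
\end{equation}
The left-hand side has no $t_m$ component. At $\eta=0$ it equals $d\beta\,c_3$, because $\pi(\log\tilde h)$ is then proportional to the central element $c_6$. Hence $\delta\cF^m=0$, $\delta\cF^w=d\beta$ and
\begin{equation}
\delta L_{WZ}=-\half q^\circ([\cF^wc_3,\,d\beta\,c_3])=\half\cF^wd\beta\ ,
\end{equation}
as required.

\begin{thebibliography}{99}
\small

\bibitem{BST} E.~Bergshoeff, E.~Sezgin and P.K.~Townsend, ``Supermembranes and eleven-dimensional supergravity,'' Phys.\ Lett.\ B {\bf 189} (1987) 75.

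\bibitem{Ced} M.~Cederwall, A.~von Gussich, B.E.W.~Nilsson, P.~Sundell and A.~Westerberg, ``The Dirichlet super-$p$-branes in ten-dimensional type IIA and IIB supergravity,'' hep-th/9611159.

\bibitem{BT} E.~Bergshoeff and P.K.~Townsend, ``Super D-branes,'' hep-th/9611173.

\bibitem{M5} I.~Bandos, K.~Lechner, A.~Nurmagambetov, P.~Pasti, D.~Sorokin and M.~Tonin, ``Covariant action for the super-five-brane of M-theory,'' hep-th/9701149.

\bibitem{BdR} E.~Bergshoeff, M.~de Roo, S.~Kerstan, T.~Ort\'in and F.~Riccioni, ``$SL(2,\R)$-invariant IIB brane actions,'' hep-th/0611036.

\bibitem{BHKW} E.~Bergshoeff, P.S.~Howe, S.~Kerstan and L.~Wulff, ``Kappa-symmetric $SL(2,\R)$ covariant D-brane actions,'' arXiv:0708.2722.

\bibitem{BR} E.~Bergshoeff and F.~Riccioni, ``D-brane Wess--Zumino terms and U-duality,'' arXiv:1009.4657.

\bibitem{BCLN} V.~Bengtsson, M.~Cederwall, H.~Larsson and B.E.W.~Nilsson, ``U-duality covariant membranes,'' hep-th/0406223.

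\bibitem{West} P.~West, ``Brane dynamics, central charges and $E_{11}$,'' hep-th/0412336.

\bibitem{Arv} A.S.~Arvanitakis, ``Brane Wess--Zumino terms from AKSZ and exceptional generalised geometry as an $L_\infty$-algebroid,'' arXiv:1804.07303.

\bibitem{Osten} D.~Osten, ``On the universal exceptional structure of world-volume theories in string and M-theory,'' arXiv:2402.10269.

\bibitem{BLO} E.~Bergshoeff, Y.~Lozano and T.~Ort\'in, ``Massive branes,'' hep-th/9712115.

\bibitem{BKMR} E.~Bergshoeff, A.~Kleinschmidt, E.T.~Musaev and F.~Riccioni, ``The different faces of branes in double field theory,'' arXiv:1903.05601.

\bibitem{FW} D.S.~Freed and E.~Witten, ``Anomalies in string theory with D-branes,'' hep-th/9907189.

\bibitem{LMMS} S.~Lanza, F.~Marchesano, L.~Martucci and D.~Sorokin, ``How many fluxes fit in an EFT?,'' arXiv:1907.11256.

\bibitem{CJLP} E.~Cremmer, B.~Julia, H.~L\"u and C.N.~Pope, ``Dualisation of dualities I, II,'' hep-th/9710119, hep-th/9806106.

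\bibitem{GHP} J.~Greitz, P.~Howe and J.~Palmkvist, ``The tensor hierarchy simplified,'' arXiv:1308.4972.

\bibitem{HP} P.~Howe and J.~Palmkvist, ``Forms and algebras in (half-)maximal supergravity theories,'' arXiv:1503.00015, sections 2 and 6.

\bibitem{LLPS} I.V.~Lavrinenko, H.~L\"u, C.N.~Pope and K.S.~Stelle, ``Superdualities, brane tensions and massive IIA/IIB duality,'' hep-th/9903057.

\bibitem{HJP} P.~Henry-Labord\`ere, B.~Julia and L.~Paulot, ``Borcherds symmetries in M-theory,'' hep-th/0203070.

\bibitem{scan} E.~Bergshoeff and F.~Riccioni, ``The D-brane U-scan,'' arXiv:1109.1725.

\bibitem{Kl} A.~Kleinschmidt, ``Counting supersymmetric branes,'' arXiv:1109.2025.

\bibitem{PST} P.~Pasti, D.~Sorokin and M.~Tonin, ``Covariant action for a $D=11$ five-brane with the chiral field,'' hep-th/9701037.

\bibitem{dWS} B.~de Wit and H.~Samtleben, ``The end of the $p$-form hierarchy,'' arXiv:0805.4767.

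\bibitem{DI} G.~Dall'Agata and G.~Inverso, ``On the vacua of $N=8$ gauged supergravity in 4 dimensions,'' arXiv:1112.3345.

\bibitem{GJV} A.~Guarino, D.L.~Jafferis and O.~Varela, ``The string origin of dyonic $N=8$ supergravity and its simple Chern--Simons duals,'' arXiv:1504.08009.

\bibitem{DIT} G.~Dall'Agata, G.~Inverso and M.~Trigiante, ``Evidence for a family of $SO(8)$ gauged supergravity theories,'' arXiv:1209.0760.

\bibitem{dWN} B.~de Wit and H.~Nicolai, ``$N=8$ supergravity,'' Nucl.\ Phys.\ B {\bf 208} (1982) 323.

\bibitem{LSW} K.~Lee, C.~Strickland-Constable and D.~Waldram, ``New gaugings and non-geometry,'' arXiv:1506.03457.

\end{thebibliography}

\end{document}
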